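\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\remark}{\medskip\noindent{\em Remark}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Polynomial growth of local systems on solvable coverings of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

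\begin{abstract}
Let $N$ be a finitely generated normal subgroup of a K\"ahler group, with solvable quotient. We prove that, in every complex linear representation of $N$, the logarithm of the norm is bounded by a polynomial in the word length of the K\"ahler group. We also prove that the quotient acts with polynomial growth on all the character varieties of $N$. In rank one this is the known fact that the quotient acts quasi-unipotently on the first cohomology of $N$. The proof in higher rank rests on a weighted Bochner inequality for harmonic maps.
\end{abstract}

\section*{Introduction}

Non-abelian Hodge theory describes the semisimple representations of the fundamental group of a compact K\"ahler manifold $X$ by means of Higgs bundles and harmonic metrics \cite{Co,Do,Hi,Si1}. Garc\'{\i}a-Prada and Ramanan \cite{GR} extended this description to Higgs fields twisted by a line bundle $L$ of finite order. They pass to the covering $Y\to X$ defined by the unitary character of $L$, and analyse the action of its Galois group $\Gamma$ on the representations of $\pi_1(Y)$ that arises from the extension
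\[
1\longrightarrow\pi_1(Y)\longrightarrow\pi_1(X)\longrightarrow\Gamma\longrightarrow1 .
\]
They conjecture that their description persists when $L$ has degree zero and infinite order. In that case $Y$ is an infinite abelian covering, and one meets a more basic problem: how do the local systems on $Y$ behave at infinity, and how does $\Gamma$ move them? This problem, rather than the conjecture itself, is our subject.

Suppose that $\pi_1(Y)$ is finitely generated. By a theorem of Delzant \cite{De}, this holds for all abelian coverings unless $X$ fibres over a hyperbolic orbifold curve. The group $\Gamma$ then acts by algebraic automorphisms on the character varieties of $\pi_1(Y)$. For a general compact manifold the degrees of these automorphisms can grow exponentially, and the monodromy of a local system on $Y$ along a loop of length $R$ can be doubly exponential in $R$. Both things happen for a hyperbolic three-manifold fibred over the circle.

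For K\"ahler manifolds and local systems of rank one they do not happen, because the eigenvalues of $\Gamma$ on $H^1(Y,\bC)$ are roots of unity. This comes from the work of Green--Lazarsfeld, Beauville, Simpson and Campana on cohomology jump loci \cite{GL,Be,Si3,Ca2}, and it underlies the theorems on solvable K\"ahler groups \cite{AN,Ca2,De}. It has been extended to higher cohomology \cite{BLW}, and there are related results on twisted Alexander polynomials \cite{LS}. On the non-abelian side, Bregman and Zhang \cite{BZ} showed that the outer action of an abelian $\Gamma$ is finite when $\pi_1(Y)$ is a surface group, and Nicol\'as \cite{Ni} treated other normal subgroups which act on trees. Non-abelian forms of the theorem of the fixed part, such as \cite{EK}, concern the fibres of a holomorphic family rather than a covering. We have not found in the literature a result on the action of $\Gamma$ that is valid for general $\pi_1(Y)$ and in all ranks.

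We prove such a result for every virtually solvable $\Gamma$ (Theorem \ref{main}). The action on each character variety has polynomial growth, and the monodromy of each local system on $Y$ along a based loop of length $R$ is at most $\exp(CR^d)$. For abelian coverings this growth condition holds exactly when no class of the covering comes from a hyperbolic orbifold curve (Corollary \ref{iff}).

A local system on $Y$ is not known to carry a pluriharmonic metric, so we minimise an energy with a rapidly decaying weight $e^{-2\varphi}$. The formula of Siu and Sampson then acquires a term which measures the energy along the kernel of $\partial\varphi$. By a Lefschetz theorem of Simpson, this term controls the size of the representation. Hence the weighted energy must concentrate where the weight is almost constant, and this is impossible if the energy grows too fast. The inequality we use is a relative of those of Toledo \cite{To} and Kim, Wan and Zhang \cite{KWZ} for the energy in families of compact curves.

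\section{Representations and solvable coverings}

Except in Theorem \ref{delzant} and Corollary \ref{iff}, we work in the following setting. The manifold $(X,\omega)$ is compact, connected and K\"ahler, $\pi=\pi_1(X)$, and $N\subset\pi$ is a finitely generated normal subgroup such that $\Gamma=\pi/N$ is virtually solvable. We write $\tilde X$ for the universal cover and $Y=\tilde X/N$. Multiplying $X$ by a projective line if necessary, we assume that $n=\dim X\geq2$.

We fix finite symmetric generating sets $S$ of $N$ and $T$ of $\pi$. Word length with respect to $T$, in $\pi$ or in $\Gamma$, is written $|\cdot|$. The image in $\Gamma$ of $g\in\pi$ is denoted by $\gamma$. The letter $C$ stands for a constant which may change from line to line.

\subsection{Character varieties and heights}

Let $M_r(N)$ be the reduced affine variety whose points are the classes of semisimple representations $N\to\GL(r,\bC)$. Its coordinate ring is generated by the traces of finitely many elements $y_j\in N$ \cite{Pr}. The {\em height} of a representation is
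\[
h(\rho)=1+\max_j\log^+|\tr\rho(y_j)| .
\]
Every regular function $F$ satisfies $\log^+|F|\leq C_F\,h$. Thus another choice of the $y_j$ changes $h$ by a bounded factor. Also, for each $y\in N$ the logarithm of the spectral radius of $\rho(y)$ is at most $C_y\,h(\rho)$.

For $g\in\pi$ put $\rho^g(y)=\rho(gyg^{-1})$. This defines a right action $\rho\mapsto\rho^\gamma$ of $\Gamma$ on $M_r(N)$ by algebraic automorphisms, and we write $F^\gamma(\rho)=F(\rho^\gamma)$. The obvious estimate is $h(\rho^\gamma)\leq C^{|\gamma|}h(\rho)$.

\begin{definition}
A closed $\Gamma$-invariant subvariety $Z\subset M_r(N)$ has {\em polynomial growth} if there are $C$ and $d$ such that $h(\rho^\gamma)\leq C(1+|\gamma|)^d\,h(\rho)$ for all $\rho\in Z$ and $\gamma\in\Gamma$.
\end{definition}

It is enough to check this for a subgroup of finite index in $\Gamma$. So we may replace $X$ by any finite covering that lies below $Y$.

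\subsection{Pencils and representations of rank one}

A {\em pencil} on $X$ is a holomorphic map with connected fibres onto a compact Riemann surface. The multiple fibres define an orbifold structure on the base. If $\Sigma$ is the orbifold fundamental group and $X_c$ is a smooth fibre, there is an exact sequence
\begin{equation}\label{pencil}
\pi_1(X_c)\longrightarrow\pi\longrightarrow\Sigma\longrightarrow1 .
\end{equation}
The pencil is {\em hyperbolic} if $\Sigma$ is a cocompact Fuchsian group. In that case $\Sigma$ is not virtually solvable, and its finitely generated normal subgroups are trivial or of finite index.

\begin{thm}[Delzant \cite{De}]\label{delzant}
Let $\pi$ be the fundamental group of a compact K\"ahler manifold $X$.

{\rm(1)} The kernel of a surjection from $\pi$ to an abelian group $\Gamma$ is finitely generated if and only if no non-zero element of $\Hom(\Gamma,\bR)$ factors through the group $\Sigma$ of a hyperbolic pencil.

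{\rm(2)} Let $Q$ be a solvable quotient of $\pi$ which is not virtually nilpotent. Then some finite covering $X_1$ has a hyperbolic pencil with the following property. There is a surjection from $\pi_1(X_1)$ to a group which is not virtually nilpotent, and it factors both through $\Sigma$ and through the image of $\pi_1(X_1)$ in $Q$.
\end{thm}

This contains the rank one case of our problem.

\begin{prop}\label{rankone}
The group $\Gamma$ is virtually nilpotent, and $M_1(N)$ has polynomial growth.
\end{prop}
\pf
We may assume that $\Gamma$ is solvable. Then so is $Q=\pi/[N,N]$. Suppose that $Q$ is not virtually nilpotent, and apply Theorem \ref{delzant}(2). The image of $N\cap\pi_1(X_1)$ in $\Sigma$ is finitely generated and normal. It is not trivial, since $\Sigma$ is not solvable, so it has finite index. A common quotient of $\Sigma$ and of the image of $\pi_1(X_1)$ in $Q$ is therefore virtually abelian, which is a contradiction.

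Thus $Q$ is virtually nilpotent. It follows that $\Gamma$ is virtually nilpotent and that a subgroup of finite index acts unipotently on $\Hom(N,\bR)$. The norm of $\gamma$ on this space is then bounded by a polynomial in $|\gamma|$. Finally, the height of a character $\chi$ is comparable to $1+\|\log|\chi|\,\|$.
\qed

\subsection{Holomorphic one-forms and their leaves}\label{leaves}

Assume now that $\Gamma$ is nilpotent. By Hodge theory, each $\xi\in\Hom(\Gamma,\bR)$ determines, up to a constant, a pluriharmonic function $u_\xi:Y\to\bR$ with $u_\xi(\gamma p)=u_\xi(p)+\xi(\gamma)$. The form $\alpha_\xi=\partial u_\xi$ is a closed holomorphic one-form on $X$. Let $F_\xi:\tilde X\to\bC$ be its primitive vanishing at a base point, and put
\[
N'=\Big\{y\in N\ \Big|\ \int_y\alpha_\xi=0\ \text{ for all }\xi\Big\}.
\]
This subgroup is normal in $\pi$. The group $N/N'$ is free abelian of finite rank and is central in $\pi/N'$. The space $\Hom(\Gamma,\bR)$ does not change when the nilpotent group $\Gamma$ is replaced by a subgroup of finite index, or by an extension with finite central kernel. Hence $N'$ does not change when we pass to a subgroup of finite index in $\Gamma$, or replace $N$ by a subgroup of finite index containing $N'$.

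We need Simpson's Lefschetz theorem \cite[Theorem 1]{Si2}, in the form for compact K\"ahler manifolds that is used in \cite{De}; see also \cite{Zh}.

\begin{thm}[Simpson]
Let $\alpha$ be a non-zero holomorphic one-form on $X$. Either $\alpha$ is the pull-back of a holomorphic one-form under a pencil, or the fibres of a primitive of $\alpha$ on $\tilde X$ are connected.
\end{thm}

\begin{prop}\label{connected}
For every $\xi\neq0$, the function $F_\xi$ has a non-empty connected fibre without critical points.
\end{prop}
\pf
The map $F_\xi$ is open, so by Sard's theorem we need only consider the case in which $\alpha_\xi$ comes from a pencil. Then $\xi$ factors through $\Sigma$, and the image of $N$ in $\Sigma$ has infinite index. If the pencil were hyperbolic, this image would be trivial and $\Sigma$ would be a quotient of $\Gamma$, which is impossible. So the base is an elliptic curve and there are no multiple fibres. In this case $F_\xi$ is the lift of the pencil to the universal covers, and its smooth fibres are connected by (\ref{pencil}).
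\qed

\section{Weighted harmonic maps}

In this section $N$ acts by isometries on a symmetric space $H$ of non-compact type. An {\em equivariant map} over an open set $U\subset Y$ is a smooth $N$-equivariant map from the preimage of $U$ in $\tilde X$ to $H$. The translation length of $y\in N$ is $\ell(y)=\inf_{x\in H}\dist(x,yx)$. None of the constants below depends on $H$ or on the action.

\subsection{A Bochner inequality}

Let $f$ be an equivariant map over $U$. Extend the metric of $H$ to a complex bilinear form, and consider the real $(1,1)$-forms
\[
\beta=i\langle\partial f\wedge\dbar f\rangle,\qquad A=i\nabla^{1,0}\dbar f=-i\nabla^{0,1}\partial f .
\]
The first is semipositive and the second has values in $f^*TH$. We have
\begin{equation}\label{dbeta}
\partial\beta=-\langle\partial f\wedge A\rangle,\qquad\dbar\beta=-\langle A\wedge\dbar f\rangle .
\end{equation}
Differentiating once more gives Siu's formula \cite{Siu}, which holds for any smooth map. Its curvature term has a sign, because $H$ has non-positive Hermitian sectional curvature (Sampson \cite{Sa}; see \cite[Chapter 6]{ABCKT}). The result is
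\begin{equation}\label{siu}
\big(i\partial\dbar\beta+\langle A\wedge A\rangle\big)\wedge\omega^{n-2}\geq0 .
\end{equation}
For a real function $b$ on $U$, put
\[
B_b=i\partial b\wedge\dbar f+i\partial f\wedge\dbar b,\qquad\Theta_b=bA+B_b .
\]
Let $\Lambda$ be the contraction with $\omega$.

\begin{lemma}\label{bochner}
If $b$ is smooth with compact support in $U$, then
\[
2n(n-1)\int b\,i\partial\dbar b\wedge\beta\wedge\omega^{n-2}\leq\int|\Lambda\Theta_b|^2\,\omega^n .
\]
\end{lemma}
\pf
Let $J_1=\int i\partial\dbar(b^2)\wedge\beta\wedge\omega^{n-2}$ and $J_2=\int i\partial b\wedge\dbar b\wedge\beta\wedge\omega^{n-2}$. By (\ref{siu}) and Stokes' theorem, $\int b^2\langle A\wedge A\rangle\wedge\omega^{n-2}\geq-J_1$. By (\ref{dbeta}),
\[
2b\langle A\wedge B_b\rangle=-i\partial(b^2)\wedge\dbar\beta-i\partial\beta\wedge\dbar(b^2),
\]
and the integral of this form against $\omega^{n-2}$ is $2J_1$. Lastly, $\langle B_b\wedge B_b\rangle=-2i\partial b\wedge\dbar b\wedge\beta$. Adding the three terms, we obtain
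\[
\int\langle\Theta_b\wedge\Theta_b\rangle\wedge\omega^{n-2}\geq J_1-2J_2=2\int b\,i\partial\dbar b\wedge\beta\wedge\omega^{n-2}.
\]
Since $\Theta_b$ is real of type $(1,1)$, we have
\[
n(n-1)\langle\Theta_b\wedge\Theta_b\rangle\wedge\omega^{n-2}=(|\Lambda\Theta_b|^2-|\Theta_b|^2)\,\omega^n,
\]
and the lemma follows.
\qed

Let $a=e^{-\varphi}$ be a smooth positive function. We call $f$ {\em $a$-harmonic} if it is a critical point of $\int a^2|df|^2\omega^n$. The Euler--Lagrange equation is $\nabla^*(a^2df)=0$, that is, $\Lambda\Theta_a=0$.

These are the harmonic maps for the conformal metric $a^{2/(n-1)}\omega$, so the Dirichlet problem can be solved \cite{Ha}, \cite[\S2.7]{KS}. More precisely, let $U$ be a relatively compact domain with smooth non-empty boundary, and let $f_0$ be an equivariant map over $Y$. Then there is an $a$-harmonic equivariant map over $U$ which minimises the weighted energy among maps with the boundary values of $f_0$.

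\begin{prop}\label{weighted}
Let $f$ be $a$-harmonic over $U$, and let $\eta:U\to[0,1]$ be smooth with compact support. Suppose that $|d\varphi|\leq c$, $|\partial\dbar\varphi|\leq\delta$ and $|d\eta|+|\partial\dbar\eta|\leq\varepsilon\leq1$. Then
\[
\int\eta^2a^2\,i\partial\varphi\wedge\dbar\varphi\wedge\beta\wedge\omega^{n-2}\leq C\big(\delta+(1+c)\varepsilon\big)\int_Ua^2|df|^2\omega^n,
\]
where $C$ depends only on $n$.
\end{prop}
\pf
Apply Lemma \ref{bochner} to $b=\eta a$. Since $\Theta_b=\eta\Theta_a+aB_\eta$, we have $|\Lambda\Theta_b|\leq C\varepsilon a|df|$. On the other side,
\[
b\,i\partial\dbar b=\eta^2a^2\,(i\partial\varphi\wedge\dbar\varphi-i\partial\dbar\varphi)+O\big((1+c)\varepsilon a^2\big).
\]
These two estimates give the result.
\qed

\subsection{Energy and displacement}

The next two lemmas bound the energy from below and from above in terms of the action. In the first one $\Gamma$ is nilpotent, and we fix a norm on $\Hom(\Gamma,\bR)$.

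\begin{lemma}\label{lower}
For each $w\in N'$ there are a compact set $K\subset Y$ and a constant $C$ such that
\[
|\xi|^2\,\ell(gwg^{-1})^2\leq C\int_{\gamma K}i\alpha_\xi\wedge\overline{\alpha_\xi}\wedge\beta\wedge\omega^{n-2}
\]
for all $\xi$, all $g\in\pi$, and all equivariant maps $f$ over a neighbourhood of $\gamma K$.
\end{lemma}
\pf
We may assume that $g=1$, by replacing $f$ with $f\circ g$ and conjugating the action. By homogeneity and compactness of the unit sphere, it is enough to treat the $\xi$ close to a given $\xi_0\neq0$.

All the functions $F_\xi$ descend to $\hat X=\tilde X/\langle w\rangle$. By Proposition \ref{connected}, $w$ is represented by a smooth loop $c(t)$ in $\hat X$ which lies in a fibre $F_{\xi_0}=v$ without critical points. Along this loop $\ker\alpha_{\xi_0}$ is a complex vector bundle, so it is trivial. Hence there are $\bC^{n-1}$-valued functions $\zeta_t$, depending smoothly on $t\in S^1$, such that $(F_{\xi_0}-v,\zeta_t)$ is a smooth chart centred at $c(t)$.

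For $\xi$ near $\xi_0$ and $z$ in a small fixed ball of $\bC^n$, let $c_{\xi,z}(t)$ be the point near $c(t)$ at which $(F_\xi-v,\zeta_t)=z$. The loop $c_{\xi,z}$ is homotopic to $c$ and tangent to $\ker\alpha_\xi$, and $|\alpha_\xi|$ is bounded below along it. Therefore
\[
\ell(w)^2\leq C\int_{S^1}|df(\dot c_{\xi,z})|^2\,dt\leq C\int_{S^1}\frac{i\alpha_\xi\wedge\overline{\alpha_\xi}\wedge\beta\wedge\omega^{n-2}}{\omega^n}\big(c_{\xi,z}(t)\big)\,dt .
\]
Now integrate over $z$. For fixed $t$ and $\xi$, the map $z\mapsto c_{\xi,z}(t)$ is an embedding whose Jacobian is bounded below uniformly. All the loops lie in one compact subset of $\hat X$, which maps with bounded multiplicity onto a compact set $K\subset Y$. This gives the inequality.
\qed

\begin{lemma}\label{upper}
Let $K\subset Y$ be compact. There is a constant $C$ with the following property. If $N$ acts by isometries on a Hadamard manifold $H$, and $g\mapsto x_g$ is an $N$-equivariant map $\pi\to H$, then there is an equivariant map $f_0$ over $Y$ such that, for all $g\in\pi$,
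\[
\sup_{\gamma K}|df_0|\leq C\max\{\dist(x_{g'},x_{g't})\mid t\in T,\ |g^{-1}g'|\leq C\}.
\]
\end{lemma}
\pf
Choose a smooth function $\chi\geq0$ with compact support in $\tilde X$ whose $\pi$-translates add up to $1$. Let $f_0(p)$ be the barycentre of the points $x_g$ with masses $\chi(g^{-1}p)$. The estimate holds because the barycentre is $1$-Lipschitz for the $L^1$ Wasserstein distance \cite{St}.
\qed

\section{Main theorem}

\subsection{Statement}

Let $\|\cdot\|$ be the standard operator norm. For $\rho:N\to\GL(r,\bC)$ put $e(\rho)=1+\max_{s\in S}\log\|\rho(s)\|$.

\begin{thm}\label{main}
Let $\pi$ be the fundamental group of a compact K\"ahler manifold, and let $N$ be a finitely generated normal subgroup such that $\Gamma=\pi/N$ is virtually solvable. For every $r$ there are constants $C$ and $d$ such that every representation $\rho:N\to\GL(r,\bC)$ satisfies

{\rm(1)} $h(\rho^\gamma)\leq C(1+|\gamma|)^d\,h(\rho)$ for all $\gamma\in\Gamma$;

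{\rm(2)} $\log\|\rho(y)\|\leq C|y|^d\,e(\rho)$ for all $y\in N$, where $|y|$ is the word length in $\pi$.
\end{thm}

By (1), the degree $\limsup_{\rho\to\infty}h(\rho^\gamma)/h(\rho)$ of the automorphism $\gamma$ of $M_r(N)$ is bounded by a polynomial in $|\gamma|$. In particular, no element of $\Gamma$ acts with exponential degree growth.

\remark
The conclusions cannot be improved to bounded growth in (1) or linear growth in (2). Indeed, there are lattices $\pi$ in Heisenberg groups which are K\"ahler \cite{Ca1,CT}. If $N$ is a maximal abelian subgroup of such a lattice, the degrees on $M_1(N)$ grow linearly. If $N$ is the centre and $\rho$ is a non-unitary character, then $\log\|\rho(y)\|$ grows quadratically in $|y|$. So this $\rho$ is not contained in the restriction of any representation of a subgroup of finite index in $\pi$. In \cite{GR}, where $\Gamma$ is finite, the representations of $\pi_1(Y)$ are all recovered from those of $\pi$. The example shows that this fails for infinite coverings.

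Solvability cannot be dropped either. The theorem fails for the fibre group of a Kodaira fibration whose monodromy contains a pseudo-Anosov class.

\subsection{Some consequences}

A Hermitian metric on a flat bundle splits the connection as $\nabla+\Psi$, with $\nabla$ unitary and $\Psi$ self-adjoint. For the harmonic bundles on $Y$ that come from twisted Higgs bundles on $X$, the function $|\Psi|$ is bounded. In general one has the following.

\begin{cor}
Every flat bundle on $Y$ has a Hermitian metric for which $|\Psi|$ is bounded by a polynomial in the distance to a base point.
\end{cor}
\pf
A metric is an equivariant map $f_0$ to $\GL(r,\bC)/{\rm U}(r)$, and $|\Psi|$ is a constant multiple of $|df_0|$. Choose lifts $g_\gamma\in\pi$ with $|g_\gamma|=|\gamma|$, and put $x_{yg_\gamma}=\rho(y)x_0$ for $y\in N$. The element $g_\gamma tg_{\gamma t}^{-1}$ of $N$ has length at most $2|\gamma|+2$. Now apply Theorem \ref{main}(2) and Lemma \ref{upper}.
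\qed

\begin{cor}\label{iff}
Let $Y$ be any Galois covering of a compact K\"ahler manifold $X$ with abelian group $\Gamma$. The following are equivalent.

{\rm(1)} No non-zero element of $\Hom(\Gamma,\bR)$ comes from a hyperbolic pencil on $X$.

{\rm(2)} For every complex linear representation $\rho$ of $\pi_1(Y)$, the function $\log\|\rho(y)\|$ is bounded by a polynomial in the word length of $y$ in $\pi_1(X)$.
\end{cor}
\pf
Theorems \ref{delzant}(1) and \ref{main} show that (1) implies (2). If (1) fails, the image of $\pi_1(Y)$ in some $\Sigma$ is a non-trivial normal subgroup of infinite index. It is an infinitely generated Fuchsian group, and hence a free product of infinitely many non-trivial cyclic groups. Lift their generators to $y_j\in\pi_1(Y)$. Each factor has a non-scalar representation of rank two, and these can be conjugated independently. So we can arrange that $\log\|\rho(y_j)\|\geq e^{|y_j|}$ for all $j$.
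\qed

The next statement is immediate from Theorem \ref{main}(2).

\begin{cor}
If $N$ has a representation which is a quasi-isometric embedding in $\GL(r,\bC)$, then $N$ is at most polynomially distorted in $\pi$.
\end{cor}

\section{Proof of main theorem}

We first isolate a class of functions on $\Gamma$, and use weighted harmonic maps to show that they grow polynomially. We then show that degrees on a character variety give functions of this class. Finally we pass from degrees to heights, and from heights to norms.

Part (1) is trivial if $\Gamma$ is finite. By Proposition \ref{rankone}, we may therefore assume until the end of \S\ref{heights} that $\Gamma$ is nilpotent and infinite.

\subsection{Admissible functions}

\begin{definition}\label{admissible}
A function $m:\Gamma\to(0,\infty)$ is {\em admissible} if there are a constant $\kappa$ and a finite set $W\subset N'$ with the following properties.

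{\rm(a)} $m(\gamma t)\leq\kappa\,m(\gamma)$ for all $\gamma\in\Gamma$ and $t\in T$.

{\rm(b)} For every finite set $E\subset\Gamma$ there are an isometric action of $N$ on a symmetric space $H$ of non-compact type, and an $N$-equivariant map $g\mapsto x_g$ from $\pi$ to $H$, such that whenever $\gamma\in E$,
\[
\max_{t\in T}\dist(x_g,x_{gt})\leq\kappa\,m(\gamma)\qquad\text{and}\qquad m(\gamma)\leq\kappa\max_{w\in W}\ell(gwg^{-1}).
\]
\end{definition}

Let $P$ be the real Malcev completion of $\Gamma$. This is a simply connected nilpotent Lie group, with a homomorphism $\gamma\mapsto\bar\gamma$ from $\Gamma$ which has finite kernel and whose image is a cocompact lattice. Choose a basis $V_i$ of its Lie algebra adapted to the lower central series, and let $d_i$ be the index of the last term of the series that contains $V_i$. We order the basis so that $d_i=1$ exactly for $i\leq k$, and we regard the $V_i$ as left-invariant vector fields.

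The resulting coordinates on $P/[P,P]=\bR^k$ identify $\Hom(\Gamma,\bR)$ with $\bR^k$. Let $u_1,\dots,u_k$ be the pluriharmonic functions on $Y$ attached to the standard basis. The map $(u_1,\dots,u_k)$ lifts to a smooth $\Gamma$-equivariant map $u:Y\to P$, because such lifts are the sections of a bundle over $X$ with contractible fibre. The pull-back of the Maurer--Cartan form is $\sum\theta_iV_i$. The forms $\theta_i$ descend to $X$, and $\theta_i=du_i$ for $i\leq k$.

Fix an admissible function $m$, and let $\mu$ be the measure on $P$ obtained by placing a mass $m(\gamma)^2$ at $\bar\gamma$ for each $\gamma\in\Gamma$.

\begin{prop}\label{concentration}
Let $0<\delta\leq c$. Let $\Phi$ be a smooth real function on $P$ such that $I=\int e^{-2\Phi}d\mu$ is finite and
\[
|V_i\Phi|\leq c\ \ (i\leq k),\qquad|V_i\Phi|\leq\delta\ \ (i>k),\qquad|V_iV_j\Phi|\leq\delta\ \ (\text{all }i,j).
\]
Then
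\[
\int\sum_{i\leq k}|V_i\Phi|^2\,e^{-2\Phi}\,d\mu\leq C\delta I,
\]
where $C$ may depend on $c$, but not on $\delta$ or $\Phi$.
\end{prop}
\pf
Choose a compact set $K\subset Y$ with $\Gamma K=Y$, so large that Lemma \ref{lower} holds for all $w\in W$. Put $\varphi=\Phi\circ u$ and $a=e^{-\varphi}$. Then $d\varphi=\sum(V_i\Phi)\theta_i$. Since the $u_i$ are pluriharmonic, this gives
\[
|d\varphi|\leq C,\qquad|\partial\dbar\varphi|\leq C\delta .
\]
The set $u(\gamma K)=\bar\gamma\,u(K)$ lies within bounded distance of $\bar\gamma$. So on $\gamma K$ the function $a$ is uniformly comparable to $e^{-\Phi(\bar\gamma)}$, and
\begin{equation}\label{freeze}
|\partial\varphi-\alpha_{\xi(\gamma)}|\leq C\delta,\qquad\text{where }\xi(\gamma)=\big(V_i\Phi(\bar\gamma)\big)_{i\leq k}.
\end{equation}

Let $E\subset\Gamma$ be finite and let $0<\varepsilon\leq1$. As a covering of a compact manifold, $Y$ has an exhaustion function with bounded first and second derivatives. Hence there is a compactly supported $\eta:Y\to[0,1]$, equal to $1$ on $EK$, with $|d\eta|+|\partial\dbar\eta|\leq\varepsilon$. Let $U$ be a smoothly bounded, relatively compact domain containing its support.

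Apply Definition \ref{admissible}(b) to a sufficiently large finite set containing $E$. By Lemma \ref{upper} and property (a), we obtain an equivariant map $f_0$ with $|df_0|\leq Cm(\gamma)$ on each $\gamma K$ that meets $U$. Let $f$ be the $a$-harmonic map over $U$ with the boundary values of $f_0$. Then
\[
\int_Ua^2|df|^2\omega^n\leq\int_Ua^2|df_0|^2\omega^n\leq CI .
\]
Now use, in order, the second inequality in (b) with Lemma \ref{lower}, then (\ref{freeze}) with the bounded overlap of the sets $\gamma K$, and then Proposition \ref{weighted}. We get
\begin{align*}
\sum_{\gamma\in E}|\xi(\gamma)|^2e^{-2\Phi(\bar\gamma)}m(\gamma)^2
&\leq C\sum_{\gamma\in E}\int_{\gamma K}a^2\,i\alpha_{\xi(\gamma)}\wedge\overline{\alpha_{\xi(\gamma)}}\wedge\beta\wedge\omega^{n-2}\\
&\leq C\int\eta^2a^2\,i\partial\varphi\wedge\dbar\varphi\wedge\beta\wedge\omega^{n-2}+C\delta^2I\\
&\leq C(\delta+\varepsilon)I .
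\end{align*}
The constants do not depend on $E$ or $\varepsilon$. Let $\varepsilon\to0$ and let $E$ exhaust $\Gamma$.
\qed

\subsection{From concentration to polynomial growth}

Call a vector {\em horizontal} if it lies in the span of $V_1,\dots,V_k$. Give $P$ the left-invariant Carnot--Carath\'eodory metric for which these $k$ vectors are orthonormal. Let $|x|$ be the distance from $x$ to the identity, and let $B(R)=\{|x|\leq R\}$. The map $\Gamma\to P$ is a quasi-isometry.

For $R\geq1$, let $|\cdot|_R$ be the Euclidean norm on the Lie algebra for which the vectors $R^{d_i}V_i$ are orthonormal. The structure constants in this basis are bounded independently of $R$. A unit horizontal vector $V$ has $|V|_R=1/R$, so integration along a horizontal path gives
\begin{equation}\label{adjoint}
|\Ad_xV|_R\leq e^{C|x|/R}\,|V|_R\qquad\text{for all }x\in P\text{ and all }V.
\end{equation}

We use two estimates of Guivarc'h \cite{Gu} (see also \cite{Br}). First, there is $c_0$ such that $|\exp V|\leq c_0R$ whenever $R\geq1$ and $|V|_R\leq1$. Second, the Haar measure of $B(R)$ is comparable to $R^D$ for $R\geq1/2$, where $D=\sum d_i$. It follows that, for $j,R\geq1$, the ball $B(jR)$ is covered by at most $Cj^D$ sets $zB(R)$ with $z\in B(jR)$. Taking inverses, we see that it is also covered by the sets $B(R)z^{-1}$.

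\begin{lemma}\label{psi}
Let $R\geq1$ and $R'=(4c_0+2)R$. There is a smooth function $\psi\geq0$ on $P$ such that $\psi=0$ on $B(R)$, $\psi(x)\geq|x|/R'$ for $|x|\geq R'$, and
\[
|V\psi|\leq C|V|_R,\qquad|VV'\psi|\leq C|V|_R|V'|_R
\]
for all left-invariant $V,V'$. The constant $C$ does not depend on $R$.
\end{lemma}
\pf
Let $\chi\geq0$ be a fixed bump function in the exponential coordinates given by the basis $R^{d_i}V_i$. We take it supported in the unit ball, and normalise it to have integral one. Put
\[
\psi(x)=\int_P\chi(x^{-1}y)\,\max\big(|y|/R-c_0-1,\,0\big)\,dy .
\]
Only the points $y\in xB(c_0R)$ contribute. So $\psi=0$ on $B(R)$ and $\psi(x)\geq|x|/R-2c_0-1$, which gives the stated lower bound.

In these coordinates the group law is polynomial, with coefficients bounded independently of $R$. Hence the first and second derivatives of $\chi(x^{-1}y)$ in $x$, along left-invariant fields with $|V|_R=1$, have bounded $L^1$ norm in $y$. They also have integral zero, and the second factor of the integrand varies by at most $2c_0$ on their support. This bounds the derivatives of $\psi$.
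\qed

\begin{prop}\label{growth}
Every admissible function is bounded by a polynomial in $|\gamma|$.
\end{prop}
\pf
Let $R\geq1$ be so large that every ball of radius $R$ meets the image of $\Gamma$. Let $R'$ and $\psi$ be as in Lemma \ref{psi}, and put
\[
L=\sup_{x\in P}\ \log\frac{\mu(xB(2R'))}{\mu(xB(R'))},\qquad\tau=L+1 .
\]
Property (a) gives $\tau\leq CR$. We shall show that $L$ is bounded independently of $R$.

Fix $x\in P$. Moving along a geodesic in steps of length $R'$, we find $\mu(x'B(R'))\leq e^{jL}\mu(xB(R'))$ for $x'\in xB(jR')$. Therefore
\begin{equation}\label{tail}
\mu(xB(jR'))\leq Cj^De^{jL}\,\mu(xB(R'))\qquad(j=1,2,\dots).
\end{equation}
For $z\in B(2R')$ define
\[
\Phi_z(y)=\tau\,\psi(x^{-1}yz),\qquad I(z)=\int e^{-2\Phi_z}\,d\mu .
\]
Since $\Phi_1\geq j\tau$ outside $xB(jR')$, it follows from (\ref{tail}) that
\begin{equation}\label{centre}
I(1)\leq\mu(xB(R'))\Big(1+C\sum_{j\geq1}(j+1)^De^{(j+1)L-2j\tau}\Big)\leq C\mu(xB(R')).
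\end{equation}
Each $\Phi_z-\Phi_1$ is bounded, so each $I(z)$ is finite.

Differentiating $\Phi_z$ along $V$ amounts to differentiating $\tau\psi$ along $\Ad_{z^{-1}}V$. By (\ref{adjoint}) and Lemma \ref{psi},
\[
|V_i\Phi_z|\leq C\tau R^{-d_i},\qquad|V_iV_j\Phi_z|\leq C\tau R^{-2}.
\]
Since $\tau\leq CR$, Proposition \ref{concentration} applies to $\Phi_z$ with $\delta=C\tau/R^2$, and with $c$ independent of $R$, $x$ and $z$.

Given $z\in B(2R')$, let $z(t)^{-1}$ be a minimising path of unit speed from $1$ to $z^{-1}$. Let $V(t)$ be its velocity, which is a unit horizontal vector for almost every $t$. Then $\frac{d}{dt}\Phi_{z(t)}=-V(t)\Phi_{z(t)}$. This function is uniformly bounded, so we may differentiate under the integral sign. The Cauchy--Schwarz inequality and Proposition \ref{concentration} give
\[
\Big|\frac{d}{dt}\log I(z(t))\Big|\leq C\frac{\sqrt\tau}{R}.
\]
The path has length at most $2R'$. Hence $I(z)\leq e^{C\sqrt\tau}I(1)$.

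On the other hand $\Phi_z$ vanishes on $xB(R)z^{-1}$, so the measure of this set is at most $I(z)$. A bounded number of such sets cover $xB(2R')$. Together with (\ref{centre}), this yields
\[
\mu(xB(2R'))\leq Ce^{C\sqrt\tau}\,\mu(xB(R')).
\]
Taking the supremum over $x$, we obtain $L\leq C+C\sqrt{L+1}$. So $L$ is bounded independently of $R$.

Thus $\mu(B(2R))\leq C\mu(B(R))$ for all large $R$, and $\mu(B(R))$ grows polynomially. It remains to note that $m(\gamma)^2\leq\mu(B(|\bar\gamma|))$ and $|\bar\gamma|\leq C|\gamma|$.
\qed

\subsection{From families of representations to admissible functions}

To verify Definition \ref{admissible}(b), we must attach to each $\rho^g$ a Hermitian norm which changes in a controlled way with $g$. This is possible as long as $\rho^g$ is not too close to being reducible, by the following lemma.

\begin{lemma}\label{linear}
Let $b\geq1$, and let $A_1,\dots,A_{r^2}$ be $r\times r$ matrices such that
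\[
|\tr A_iA_j|\leq e^b,\qquad|\tr A_iA_jA_l|\leq e^b,\qquad|\det(\tr A_iA_j)|\geq e^{-b}.
\]
They form a basis, and for $A=\sum a_iA_i$ we put $|A|_1=\sum|a_i|$ and $|A|_*=\max_i|\tr AA_i|$. There is a Hermitian norm $x$ on $\bC^r$ such that $|A|_1$, $|A|_*$ and the operator norm $\|A\|_x$ agree up to a factor $e^{Cb}$, where $C$ depends only on $r$.
\end{lemma}
\pf
Clearly $|A|_*\leq e^b|A|_1$, and Cramer's rule gives $|A|_1\leq e^{Cb}|A|_*$. Also $|AA'|_*\leq e^b|A|_1|A'|_1$, and hence $|AA'|_1\leq e^{Cb}|A|_1|A'|_1$. Identify $\bC^r$ with a minimal left ideal of the matrix algebra. Choose a Hermitian norm $x$ which agrees with $|\cdot|_1$ on this ideal up to a factor depending only on $r$. Then $\|A\|_x\leq e^{Cb}|A|_1$. In particular $\|A_i\|_x\leq e^{Cb}$, and so $|A|_*\leq re^{Cb}\|A\|_x$.
\qed

Let $Z\subset M_r(N)$ be an irreducible closed $\Gamma$-invariant subvariety of positive dimension. Choose a finite surjective morphism $q:Z\to\bC^{\dim Z}$, and let $\nu$ be its degree. On $Z$ the height is comparable to $1+\log^+|q|$.

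For a regular function $F$ on $Z$, let $\deg F$ be the least non-negative number such that
\[
\log^+|F|\leq\deg F\cdot\log^+|q|+O(1).
\]
The values of $F$ on $q^{-1}(\zeta)$ are the roots of its characteristic polynomial, which is monic of degree $\nu$ with polynomial coefficients $c_1(\zeta),\dots,c_\nu(\zeta)$. The largest root is comparable to $\max|c_i|^{1/i}$. Hence $\deg F=\max(0,\max_i\deg c_i/i)$.

\begin{prop}\label{degrees}
Suppose that $Z$ contains a representation whose restriction to $N'$ is irreducible. Then there is $d$ such that $\deg F^\gamma\leq C_F(1+|\gamma|)^d$ for every regular function $F$ on $Z$.
\end{prop}
\pf
{\em Step 1: the function $m$.}
By Burnside's theorem there are $w_1,\dots,w_{r^2}\in N'$ such that the regular function
\[
\Delta(\rho)=\det\big(\tr\rho(w_iw_j)\big)^r\,\prod_i\det\rho(w_i)^{-2}
\]
is not identically zero on $Z$. Since $Z$ is invariant, the same is true of every $\Delta^\gamma$. For $y\in N$ put
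\[
G_y(\rho)=\frac{(\tr\rho(y))^r}{\det\rho(y)},\qquad\hat\rho(y)=|\det\rho(y)|^{-1/r}\rho(y).
\]
Then $\hat\rho$ is a representation, $|G_y|=|\tr\hat\rho(y)|^r$, and $|\Delta|=|\det(\tr\hat\rho(w_iw_j))|^r$. Let $W\subset N'$ consist of the elements $w_iw_j$, $w_iw_jw_l$ and $sw_is^{-1}w_j$ with $s\in S$. We set
\[
m(\gamma)=\max_{w\in W}\deg G_w^\gamma .
\]

{\em Step 2: a lower bound for $\Delta^\gamma$.}
Consider the countably many functions $G_y^\gamma$ and $\Delta^\gamma$. Choose $v\in\bC^{\dim Z}$ outside the zeros of the leading forms of all the non-zero coefficients of their characteristic polynomials. We also require that the line $\bC v$ is not contained in the branch locus of $q$. For large real $\lambda$, the fibre $Z_\lambda=q^{-1}(\lambda v)$ then has $\nu$ points, and each of our functions satisfies
\begin{equation}\label{line}
\max_{Z_\lambda}\log^+|F|=\deg F\cdot\log\lambda+O(1)\qquad(\lambda\to\infty).
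\end{equation}
Here and below the terms $O(1)$ may depend on $\gamma$ and $y$, but the constants $C$ do not.

At each point of $Z_\lambda$, expanding the determinant gives $\log|\Delta^\gamma|\leq r^2m(\gamma)\log\lambda+O(1)$. The product of the $\nu$ values of $\Delta^\gamma$ on $Z_\lambda$ is a non-zero polynomial in $\lambda$, so it is bounded away from zero for large $\lambda$. As in Liouville's inequality, we conclude that
\[
\log|\Delta^\gamma|\geq-\nu r^2m(\gamma)\log\lambda-O(1)\qquad\text{at every point of }Z_\lambda .
\]

{\em Step 3: Hermitian norms.}
Choose a representation $\rho$ in each class of $Z_\lambda$. By Step 2, for large $\lambda$ we may apply Lemma \ref{linear} to the matrices $A_i=\hat\rho^g(w_i)$, with
\[
b=b(\gamma)=\nu r^2m(\gamma)\log\lambda+O(1).
\]
We obtain a Hermitian norm $x=x_g(\rho)$. We choose it for one $g$ over $\gamma$, and extend by $N$-equivariance.

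Let $s\in S$ and $A=\hat\rho^g(s)$. By the choice of $W$ we have $|AA_iA^{-1}|_*\leq e^b$. So conjugation by $A$ has norm at most $e^{Cb}$ with respect to $\|\cdot\|_x$. This norm equals $\|A\|_x\|A^{-1}\|_x$, and $|\det A|=1$. Hence $\|A\|_x\leq e^{Cb}$, and
\begin{equation}\label{words}
\log\|\hat\rho^g(y)\|_{x_g(\rho)}\leq C|y|_S\,b(\gamma)\qquad(y\in N),
\end{equation}
where $|y|_S$ is the word length in $N$. Letting $\lambda\to\infty$ and using (\ref{line}), we find
\begin{equation}\label{alltraces}
\deg G_y^\gamma\leq C|y|_S\,m(\gamma)\qquad(y\in N).
\end{equation}
Taking $y=twt^{-1}$ with $t\in T$ and $w\in W$, we get $m(\gamma t)\leq Cm(\gamma)$. Thus $m$ is either identically zero or everywhere positive.

{\em Step 4: if $m>0$, then $m$ is admissible.}
Property (a) has just been proved. Let $H_r$ be the symmetric space of Hermitian norms on $\bC^r$ up to scale. Apply (\ref{words}) to $y=tw_it^{-1}$, and Lemma \ref{linear} to the basis $\hat\rho^{gt}(w_i)$. We see that
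\[
\|A\|_{x_g(\rho)}\leq e^{C(b(\gamma)+b(\gamma t))}\,\|A\|_{x_{gt}(\rho)}\qquad\text{for all matrices }A.
\]
Take for $A$ the elementary matrices of a basis which is orthogonal for both norms. This gives, in $H_r$,
\begin{equation}\label{adm1}
\dist\big(x_g(\rho),x_{gt}(\rho)\big)\leq Cm(\gamma)\log\lambda+O(1).
\end{equation}
Next, if $|\det A|=1$, then $\log|\tr A|\leq\log r+C\dist(x,Ax)$ for every $x\in H_r$. Write $\ell_\rho$ for the translation length of the action on $H_r$ given by $\rho$. By (\ref{line}),
\begin{equation}\label{adm2}
m(\gamma)\log\lambda\leq C\max_{\rho\in Z_\lambda}\,\max_{w\in W}\ell_\rho(gwg^{-1})+O(1).
\end{equation}

Now let $E\subset\Gamma$ be finite. Since $m>0$, we can take $\lambda$ so large that the terms $O(1)$ in (\ref{adm1}) and (\ref{adm2}) are at most $\frac12m(\gamma)\log\lambda$ for all $\gamma\in E$. Let $N$ act on $H=H_r^\nu$ through the representations in $Z_\lambda$, and divide all distances by $\log\lambda$. Put $x_g=(x_g(\rho))_{\rho\in Z_\lambda}$ when $\gamma\in E\cup ET$, and extend equivariantly in any way. Then (b) holds with a constant independent of $E$.

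{\em Step 5: conclusion.}
By Proposition \ref{growth}, $m$ is polynomially bounded. By (\ref{alltraces}), so is $\deg G_y^\gamma$. Proposition \ref{rankone}, applied to $\det\rho$, gives a polynomial bound for the degree of $\rho\mapsto\det\rho^\gamma(y)$. The exponents do not depend on $y$. Since $(\tr\rho(y))^r=G_y(\rho)\det\rho(y)$ and the traces generate the coordinate ring, the proposition follows.
\qed

\subsection{From degrees to heights}\label{heights}

\begin{prop}\label{component}
Under the hypothesis of Proposition \ref{degrees}, $Z$ has polynomial growth.
\end{prop}
\pf
We use the Bernstein--Walsh argument. Put $h_\gamma(\zeta)=\max_{q(\rho)=\zeta}h(\rho^\gamma)$. The logarithm of the largest modulus of a root of a monic polynomial is plurisubharmonic in its coefficients, so $h_\gamma$ is plurisubharmonic on $\bC^{\dim Z}$. By Proposition \ref{degrees}, $h_\gamma\leq p_\gamma\log^+|\zeta|+O(1)$, where $p_\gamma=C(1+|\gamma|)^d$.

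Apply the maximum principle to $h_\gamma-p_\gamma\log|\zeta|$ outside the unit disc of each line through the origin. We obtain
\begin{equation}\label{walsh}
h(\rho^\gamma)\leq c_\gamma+p_\gamma\log^+|q(\rho)|,\qquad\text{where }c_\gamma=\max_{|q(\rho)|\leq1}h(\rho^\gamma).
\end{equation}
If $|q(\rho)|\leq1$ and $t\in T$, then $|q(\rho^t)|\leq C$. Applying (\ref{walsh}) to $\rho^t$ gives $c_{t\gamma}\leq c_\gamma+Cp_\gamma$. By induction $c_\gamma\leq C(1+|\gamma|)^{d+1}$, and (\ref{walsh}) is then the required estimate.
\qed

\begin{prop}\label{partone}
The variety $M_r(N)$ has polynomial growth.
\end{prop}
\pf
Let $N_1\subset N$ be the preimage of $r!\,(N/N')$. It has finite index in $N$, it is normal in $\pi$, and $\pi/N_1$ is nilpotent. We claim that a semisimple representation $\rho$ of $N$ of rank $r$ restricts to $N_1$ as a sum of representations $\sigma_i$, each of which is irreducible on $N'$.

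It suffices to consider an irreducible summand $V$ of $\rho$. Under conjugation, $\End_{N'}(V)$ is a semisimple representation of the abelian group $N/N'$, so it is spanned by eigenvectors. An eigenvector with character $\chi$ gives an isomorphism between $V$ and $V\otimes\chi$, whence $\chi^{\dim V}=1$. Therefore $\End_{N'}(V)=\End_{N_1}(V)$. By Clifford's theorem $V$ is semisimple as a representation of $N'$, and the claim follows.

For each $j\leq r$, the representations which are irreducible on $N'$ form an invariant Zariski open subset of $M_j(N_1)$. Its closure has finitely many irreducible components, and each of them is preserved by a subgroup of finite index in $\pi/N_1$. As noted in \S\ref{leaves}, these changes of group do not affect $N'$. So Proposition \ref{component} applies to the components of positive dimension, and the whole closure has polynomial growth.

Let $y\in N$ and $g\in\pi$. The $r!$-th powers of the eigenvalues of $\rho^g(y)$ are the eigenvalues of the matrices $\sigma_i^g(y^{r!})$. Hence $h(\rho^g)\leq C\max_ih(\sigma_i^g)$. Also $h(\sigma_i)\leq Ch(\rho)$, since on $N_1$ the eigenvalues of $\sigma_i$ are among those of $\rho$. Choosing $g$ with $|g|=|\gamma|$ completes the proof.
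\qed

This proves part (1) of Theorem \ref{main}, because the height of a representation depends only on its semisimplification.

\subsection{From characters to representations}

We return to the original group $\pi$, and to representations which need not be semisimple. The following lemma is a truncated form of the extremal norm of Rota and Strang \cite{RS}.

\begin{lemma}\label{norm}
Let $\sigma:N\to\GL(r,\bC)$ be a representation. Let $\|\cdot\|$ be any norm on $\bC^r$ for which $\|\sigma(s)\|\leq e^b$ for all $s\in S$, where $b\geq1$. There is a norm $\|\cdot\|'$ such that
\[
\|v\|\leq\|v\|'\leq e^{Cb}\|v\|\qquad\text{and}\qquad\log\|\sigma(s)\|'\leq Ch(\sigma)\quad(s\in S).
\]
The constant $C$ does not depend on $\sigma$, on $b$ or on the norm.
\end{lemma}
\pf
The equivariant polynomial maps from $S$-tuples of matrices to matrices form a module over the invariants, and this module is generated by finitely many words \cite{Pr}. So there is $l$ such that each word of length $l$ is a combination of shorter words with invariant coefficients. For each such word, the absolute values of these coefficients at $\sigma$ add up to at most $\lambda=e^{Ch(\sigma)}$. Put
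\[
\|v\|'=\max_{0\leq j<l}\ \max_{s_1,\dots,s_j\in S}\lambda^{-j}\,\|\sigma(s_1\cdots s_j)v\| .
\]
By the choice of $\lambda$, the maximum does not change if $j=l$ is allowed. Hence $\|\sigma(s)v\|'\leq\lambda\|v\|'$. Clearly $\|v\|\leq\|v\|'\leq e^{lb}\|v\|$.
\qed

\begin{prop}\label{conjugates}
There are $C$ and $d$ such that $\log\|\rho(gsg^{-1})\|\leq C(1+|g|)^d\,e(\rho)$ for all $g\in\pi$, all $s\in S$ and all $\rho$ of rank $r$.
\end{prop}
\pf
Write $g=t_1\cdots t_l$ with $t_j\in T$ and $l=|g|$, and put $g_j=t_1\cdots t_j$. We construct norms $\|\cdot\|_j$ and numbers $b_j\geq1$ with $\log\|\rho^{g_j}(s)\|_j\leq b_j$ for all $s\in S$. We start from the standard norm and $b_0=e(\rho)$.

The elements $tst^{-1}$ have bounded length in $N$, so $\log\|\rho^{g_{j+1}}(s)\|_j\leq Cb_j$. Lemma \ref{norm} gives a norm $\|\cdot\|_{j+1}$ which agrees with $\|\cdot\|_j$ up to a factor $e^{Cb_j}$, and for which we may take $b_{j+1}=Ch(\rho^{g_{j+1}})$. Therefore
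\[
\log\|\rho^g(s)\|\leq C(b_0+\dots+b_l).
\]
The result now follows from part (1) of the theorem, since $h(\rho)\leq Ce(\rho)$.
\qed

Finally, the virtually nilpotent group $\Gamma$ has a finite presentation on the generators $T$, and it satisfies a polynomial isoperimetric inequality \cite{GHR}. The relators represent finitely many elements of $N$. Let $y\in N$, and fill a shortest word for $y$ by a van Kampen diagram over $\Gamma$. This expresses $y$ as a product of conjugates of these elements and their inverses. Both the number of factors and the lengths of the conjugating elements are bounded by a polynomial in $|y|$. Applying Proposition \ref{conjugates} to each factor proves part (2), and with it Theorem \ref{main}.
\qed

\remark
The exponent that we obtain depends on the rank, through the degree $\nu$ and the words $w_i$. We do not know whether it can be chosen independently of $r$.

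\end{document}
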